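\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bA}{\bar{\mathcal{A}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dx}{\,dx}
\newcommand{\dt}{\,dt}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Degenerate phase transitions: a short proof]{A short proof of existence and boundary regularity for degenerate phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
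We give a short proof of the theorems of Baroni, Kuusi, Lindfors and Urbano on the degenerate two-phase Stefan problem: the Cauchy-Dirichlet problem has a solution that is continuous in the closed cylinder, with an explicit modulus at the parabolic boundary. The regularity argument, interior case included, rests on one De Giorgi iteration and one differential inequality. At boundary points it gives a H\"older modulus in place of the known logarithmic ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$, $n\geq2$, be a bounded domain and let $\Omega_T:=\Omega\times(0,T]$. This paper is about the Cauchy-Dirichlet problem
\begin{equation}\label{CD}
\begin{cases}
\partial_t\big[\beta(u)+H_a(\beta(u))\big]\ni\dv\A(x,t,u,Du)\quad&\text{in }\Omega_T,\\[3pt]
u=g&\text{on }\partial_p\Omega_T,
\end{cases}
\end{equation}
where $H_a(s)$ equals $0$ for $s<a$, $[0,1]$ for $s=a$, and $1$ for $s>a$. The model case $\beta(u)=u$, $\A=|Du|^{p-2}Du$, $p\geq2$, is the degenerate two-phase Stefan problem. The general hypotheses are listed in Paragraph \ref{assump}.

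For $p=2$, continuity of solutions goes back to \cite{CE,DiB82,Sacks,Ziemer}, and DiBenedetto \cite{DiB86} found a boundary modulus of $\log$-$\log$ type. For $p>2$, interior continuity is due to Urbano \cite{U00} and was quantified in \cite{BKU,GLU}. Relying on \cite{BKU}, Baroni, Kuusi, Lindfors and Urbano \cite{BKLU} solved \eqref{CD} for every $p\geq2$ and obtained a $\log$-$\log$ modulus at the boundary. Liao \cite{Liao} removed one logarithm by refining the scheme of \cite{DiB86}.

Our aim is to reach both main results of \cite{BKLU} by a much shorter route, without using any earlier result on the Stefan problem. The first one is \cite[Theorem 1.1]{BKLU}.

\begin{theorem}\label{main}
Let the hypotheses of Paragraph \ref{assump} hold and let $g\in C(\partial_p\Omega_T)$. Then \eqref{CD}$_1$ has a local weak solution $u\in C(\overline{\Omega_T})$ with $u=g$ on $\partial_p\Omega_T$. Moreover, $u$ is a \emph{physical solution}: $\beta(u)$ is a uniform limit of solutions of the regularized equations \eqref{reg}, with $\eps\to0$.
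\end{theorem}

For $r,\varrho>0$ we write
\[
Q_r^\varrho=Q_r^\varrho(x_0,t_0):=B_r(x_0)\times(t_0-\varrho^{2-p}r^p,\,t_0+\varrho^{2-p}r^p),\qquad Q_r:=Q_r^1.
\]
We fix a concave modulus of continuity $\omega_g$ such that the oscillation of $g$ on $\overline{Q_r}(x_0,t_0)\cap\partial_p\Omega_T$ is at most $\omega_g(r)$ for all $(x_0,t_0)\in\partial_p\Omega_T$ and $r>0$. We prove the boundary estimate in the following stronger form.

\begin{theorem}\label{holder}
There are $c\geq1$ and $\gamma_0\in(0,1)$, depending only on the data $n,p,\Lambda,\delta$, with the following property. Let $u$ be a physical solution of \eqref{CD}, let $(x_0,t_0)\in\partial_p\Omega_T$, $R\in(0,r_\Omega]$ and $\varrho\geq1$, and suppose that $\osc_{Q_R^\varrho\cap\Omega_T}u\leq\varrho$. Then
\begin{equation}\label{holder.est}
\osc_{Q_r^\varrho\cap\Omega_T}u\leq c\,\varrho\Big(\frac rR\Big)^{\gamma_0}+\omega_g(R)\qquad\text{for all }r\in(0,R].
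\end{equation}
\end{theorem}

Taking $R$ comparable to $\sqrt r$, we see that a H\"older datum produces a H\"older modulus at each point of $\partial_p\Omega_T$. As far as we know, at lateral points this is new in the present generality. The second result of \cite{BKLU} is a consequence.

\begin{corollary}\label{loglog}
Let $u$ be a physical solution of \eqref{CD}, let $(x_0,t_0)\in\partial_p\Omega_T$, $R_0\in(0,r_\Omega]$ and $\alpha\in(0,1]$, and set $\omega(r):=[\log\log(e^eR_0/r)]^{-\alpha}$. Suppose that, for some $\omega_0,M>0$ and $\gamma\in(0,1)$,
\begin{equation}\label{ass.ug}
\osc_{Q_{R_0}^{\omega_0}\cap\Omega_T}u\leq\omega_0,\qquad\quad\omega_g\big((r/R_0)^{1-\gamma}\big)\leq M\omega(r)\quad\text{for }r\in(0,R_0].
\end{equation}
Then $\osc_{Q_r\cap\Omega_T}u\leq c\,\omega(r)$ for all $r\in(0,R_0]$. The constant depends on $\gamma,M,R_0,\omega_0$ and the data and, if $r>\omega_0^{(2-p)/p}R_0$, also on the size of $\Omega_T$.
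\end{corollary}

This is \cite[Theorem 1.2]{BKLU}, with the constants named there equal to $\vartheta=\tilde\delta=1$ and $\lambda_0=e^e$, and with a larger range of $\alpha$. The radii $r>\omega_0^{(2-p)/p}R_0$ occur only if $p>2$ and $\omega_0>1$, and are set aside as trivial in \cite{BKLU}. For them $Q_r$ is not contained in the cylinder of \eqref{ass.ug}, and the estimate only expresses the global boundedness of $u$; we have made the resulting dependence explicit.

\subsection{Assumptions and the notion of solution}\label{assump}
We take the hypotheses from \cite{BKLU}. There are $\delta\in(0,1)$ and $r_\Omega>0$ such that
\begin{equation}\label{density}
|B_r(x_0)\setminus\Omega|\geq\delta|B_r(x_0)|\qquad\text{for all }x_0\in\partial\Omega,\ r\in(0,r_\Omega).
\end{equation}
We fix $p\geq2$ and $\Lambda\geq1$. The function $\beta\in C^1(\R)$ satisfies $\Lambda^{-1}\leq\beta'\leq\Lambda$. The field $\A$ is measurable in $(x,t)$ and continuous in $(u,\xi)$, and
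\begin{equation}\label{structure}
\begin{gathered}
|\A(x,t,u,\xi)|\leq\Lambda|\xi|^{p-1},\qquad\langle\A(x,t,u,\xi),\xi\rangle\geq\Lambda^{-1}|\xi|^p,\\
\langle\A(x,t,u,\xi)-\A(x,t,u,\zeta),\xi-\zeta\rangle>0\quad\text{if }\xi\neq\zeta.
\end{gathered}
\end{equation}
In \cite{BKLU} the continuity of $\A$ is also required to be uniform in $(x,t)$. We do not need this.

\begin{definition}\label{deff}
A function $u\in L^p_{\rm loc}(0,T;W^{1,p}_{\rm loc}(\Omega))\cap L^\infty_{\rm loc}(0,T;L^2_{\rm loc}(\Omega))$ is a \emph{local weak solution} of \eqref{CD}$_1$ if some selection $v\in\beta(u)+H_a(\beta(u))$ satisfies
\begin{equation}\label{weak}
\int_{\mathcal K}v\varphi\dx\bigg|_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_{\mathcal K}\big[-v\,\partial_t\varphi+\langle\A(x,t,u,Du),D\varphi\rangle\big]\dx\dt=0
\end{equation}
for all $\mathcal K\Subset\Omega$, almost all $0<t_1<t_2\leq T$, and all $\varphi\in L^p(t_1,t_2;W^{1,p}_0(\mathcal K))$ with $\partial_t\varphi\in L^2(\mathcal K\times(t_1,t_2))$.
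\end{definition}

\subsection{Strategy of the proof}
At the lateral boundary, the proof in \cite{BKLU} confronts the jump anew at every scale. It distinguishes three alternatives, each with its own time scale, measure estimate and De Giorgi iteration. The initial boundary takes a logarithmic lemma and a fourth iteration. The interior estimate is imported from \cite{BKU}, where it depends on the weak Harnack inequality.

Our starting point is that the jump has to be crossed only once. Let $z$ be the part of the solution that exceeds the boundary values near a lateral point.
\begin{enumerate}
\item The part of $z$ above the jump carries no latent heat, so it decays at a H\"older rate.
\item Hence, in a small cylinder, either $z$ is already small or it exceeds the level of the jump by very little. In the second case the latent heat left near the point is small on average, at all times and at all smaller scales.
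\item A small latent heat does not disturb the decay estimate of step (1), which therefore applies to $z$ itself.
\end{enumerate}
The decay estimate and step (2) come from the same differential inequality, Lemma \ref{key}. An exponential weight lets us absorb its right-hand side directly. The initial boundary and the interior are handled with the same tools. In the interior we only prove equicontinuity, which is all that the statements above require.

Several ingredients are borrowed. Testing with negative powers is Moser's device \cite{Moser}, and differential inequalities for the resulting integrals are used for singular equations in \cite[Chapter IV]{DiB93}. Truncating away from the jump is classical, see \cite{DiB82,BKU}. A small latent heat is treated as a perturbation in \cite{DiB86,BKLU}, and measure estimates of power type at the boundary appear in \cite{Liao}. Lemma \ref{forward} is essentially \cite[Lemma 2.2]{GL}, and the alternative on time slices in Lemma \ref{interior} is taken from \cite{GLU}. In the limit passage we separate the regions near and away from the jump as in \cite{BKLU}, but use Minty's argument instead of the pointwise convergence of the gradients.

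\section{Preparatory material}

\subsection{The regularized problem}\label{approx}
Let $H_\eps$ be a mollification of $H_a$. It is smooth and nondecreasing, equal to $0$ on $(-\infty,a-\eps]$ and to $1$ on $[a+\eps,\infty)$. In the variable $w=\beta(u)$ the vector field becomes $\bA(x,t,w,\xi):=\A(x,t,u,\xi/\beta'(u))$, which satisfies \eqref{structure} with $\Lambda^p$ in place of $\Lambda$. By an \emph{$\eps$-solution} we mean a function $w\in C(\overline{\Omega_T})$, with $Dw\in L^p$ on compact subsets of $\Omega_T$, such that
\begin{equation}\label{reg}
\partial_t\big[w+H_\eps(w)\big]=\dv\bA(x,t,w,Dw)
\end{equation}
in the sense of distributions.

As in \cite{BKLU}, such functions are supplied by the classical theory of equations without a jump, which we use in this form. \emph{If \eqref{density} holds, $\mathcal B$ is a Carath\'eodory field satisfying \eqref{structure} with some constant, and $v_0$ is smooth, then $\partial_tv=\dv\mathcal B(x,t,v,Dv)$ has a weak solution $v\in C(\overline{\Omega_T})\cap L^p(0,T;W^{1,p}(\Omega))$ with $v=v_0$ on $\partial_p\Omega_T$.} For existence see \cite{Lions65,Lions69}. The solution is bounded by the weak maximum principle, and it is continuous by \cite[Chapter III, Theorems 1.1 and 1.2]{DiB93}, or by \cite[Chapter V, \S1]{LSU} if $p=2$.

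Let $J$ be the inverse of $s\mapsto s+H_\eps(s)$. Choosing $\mathcal B=\bA(x,t,J(v),J'(v)\xi)$ and $w=J(v)$, we obtain an $\eps$-solution with any prescribed smooth boundary values. No estimate uniform in $\eps$ is taken from this theory.

\subsection{The energy inequality}
Let $B$ be a ball, $I$ a compact interval, and $\chi$ a nondecreasing Lipschitz function on $[0,\infty)$ with $\chi(0)=0$. We call $F$ \emph{admissible} if $F=f_+$, where $f\in C^1(\R)$, $f'>0$ and $f(0)\leq0$. We then set
\[
\Phi(s):=\int_0^sF(\tau)\big(1+\chi'(\tau)\big)\,d\tau .
\]
Where $F$ vanishes, both $F'$ and $F^p/(F')^{p-1}$ are read as zero.

\begin{definition}
A nonnegative $z\in C(\overline B\times I)\cap L^p(I;W^{1,p}(B))$ is a \emph{subsolution in $B\times I$ with latent heat $\chi$} if
\begin{multline}\label{energy}
\int_B\Phi(z)\phi^p\dx\bigg|_{t_1}^{t_2}+\frac1{c_0}\int_{t_1}^{t_2}\!\!\int_BF'(z)|Dz|^p\phi^p\dx\dt\\
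\leq\int_{t_1}^{t_2}\!\!\int_B\bigg[c_0\frac{F(z)^p}{F'(z)^{p-1}}|D\phi|^p+\Phi(z)\,\partial_t\phi^p\bigg]\dx\dt
\end{multline}
for all $t_1<t_2$ in $I$, all admissible $F$, and all Lipschitz $\phi\geq0$ vanishing on $\partial B\times I$. Here $c_0=c_0(p,\Lambda)$ is fixed by the next lemma.
\end{definition}

Only the values of $F$ on $[0,\max z]$ matter, so we shall not specify the others.

\begin{lemma}\label{trunc}
Let $w$ be an $\eps$-solution and let $I\subset(-\infty,T]$. Suppose that $w<k$ on the possibly empty set $(\overline B\times I)\cap\partial_p\Omega_T$. Then $z=(w-k)_+$, extended by zero outside $\Omega_T$, is a subsolution in $B\times I$. Its latent heat satisfies, for some $b\geq0$,
\begin{equation}\label{jump}
\chi\leq1,\qquad\chi(s)=0\ \text{ if }0\leq s\leq b-2\eps,\qquad\chi\text{ is constant on }[b,\infty),
\end{equation}
and $\chi\equiv0$ if $k\geq a+\eps$. If instead $w>k$ on that set, the same holds for $(k-w)_+$, with $\chi\equiv0$ if $k\leq a-\eps$.
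\end{lemma}

\begin{proof}
Set $\chi(s)=H_\eps(k+s)-H_\eps(k)$ and $b=(a+\eps-k)_+$. The support of $z$ in $\overline B\times I$ is a compact subset of $\Omega_T$, so we may test \eqref{reg} with $F(z)\phi^p$. Since $F(z)$ is a Lipschitz function of $v=w+H_\eps(w)$, the identity $F(z)\partial_tv=\partial_t\Phi(z)$ is justified in the usual way by Steklov averages of $v$. The diffusion term is at least
\[
\Lambda^{-p}F'(z)|Dz|^p\phi^p-p\Lambda^pF(z)|Dz|^{p-1}\phi^{p-1}|D\phi|,
\]
and Young's inequality gives \eqref{energy}. For $(k-w)_+$, test with $-F(z)\phi^p$ and take $\chi(s)=H_\eps(k)-H_\eps(k-s)$, $b=(k-a+\eps)_+$.
\end{proof}

Taking $B\Supset\Omega$, $I=[0,T]$, $F(s)=s_+$ and $\phi=1$ on $\Omega_T$, we recover the maximum principle: an $\eps$-solution attains its extreme values on $\partial_p\Omega_T$.

\subsection{Scaling of subsolutions}
Subsolutions restrict to smaller cylinders. The following three operations also preserve \eqref{energy}.
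\begin{itemize}
\item \emph{Truncation.} For $k\geq0$, the function $(z-k)_+$ is a subsolution with latent heat $\chi_k=\chi(k+\cdot)-\chi(k)$; use $f(\cdot-k)$ in \eqref{energy}. Note that $\chi_k((z-k)_+)\leq\chi(z)$.
\item \emph{Rescaling at $(x_0,t_0)$ with radius $r$ and height $h$.} The function
\[
h^{-1}z(x_0+rx,\,t_0+h^{2-p}r^pt)
\]
is a subsolution with latent heat $h^{-1}\chi(h\,\cdot)$; use $f(\cdot/h)$ and change variables.
\item \emph{Extension.} If $z$ vanishes at the initial time of $I$, it may be extended by zero to earlier times.
\end{itemize}

\subsection{Sobolev and Poincar\'e inequalities}
For functions $f$ vanishing on $\partial B\times I$ we have \cite[Chapter I, Proposition 3.1]{DiB93}
\begin{equation}\label{sobolev}
\int_I\!\int_B|f|^{p(1+p/n)}\dx\dt\leq c(n,p)\Big(\sup_I\int_B|f|^p\dx\Big)^{p/n}\int_I\!\int_B|Df|^p\dx\dt .
\end{equation}
Our weight is $\phi_L(x):=(e^{-|x|}-e^{-L})_+$. It satisfies $\int\phi_L\dx\leq c(n)$ and
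\begin{equation}\label{weight}
|D\phi_L|=\phi_L+e^{-L}\ \text{ in }B_L,\qquad\phi_L\geq e^{-K-2}\ \text{ in }B_{K+1}\ \text{ if }L\geq K+2.
\end{equation}
The point of the next lemma is that its constant does not depend on $L$.

\begin{lemma}\label{poincare}
Let $K\geq2n$, $L\geq K+2$ and $\eta\in(0,1)$. If $0\leq G\in W^{1,p}(B_L)$ and $|\{G=0\}\cap B_K|\geq\eta|B_K|$, then
\[
\int G^p\phi_L^p\dx\leq c(n,p,K,\eta)\int|DG|^p\phi_L^p\dx .
\]
\end{lemma}

\begin{proof}
The field $Y=x/\max\{|x|,K\}$ has $\dv Y\leq n/K\leq1/2$. Therefore
\[
-\dv(\phi_L^pY)\geq\big(p|Y|-\tfrac12\big)\phi_L^p\geq\phi_L^p-2\cdot\mathbf 1_{B_K}.
\]
Multiplying by $G^p$ and integrating by parts, we get
\[
\int G^p\phi_L^p\dx\leq2\int_{B_K}G^p\dx+p\int G^{p-1}|DG|\phi_L^p\dx .
\]
Use the ordinary Poincar\'e inequality in $B_K$ and \eqref{weight} for the first term on the right, and Young's inequality for the second.
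\end{proof}

\subsection{Notation}
We write $\partial_p\Omega_T=(\overline\Omega\times\{0\})\cup(\partial\Omega\times[0,T])$ and $B_r=B_r(0)$, and we fix
\[
q:=n+1,\qquad P_r:=B_r\times[-r^p,0],\qquad C_r:=B_r\times[-r,0].
\]
The letter $c$ stands for constants $\geq1$ whose value may change between occurrences. Unless otherwise stated, $\chi$ is the latent heat of the subsolution at hand.

\section{Reducing the oscillation}

We begin with the only De Giorgi iteration of the paper.

\begin{lemma}\label{DG}
There is $\nu=\nu(n,p,\Lambda)\in(0,1)$ such that, if $z\leq1$ is a subsolution in $B_1\times[-2,0]$ with
\[
|\{z>0\}|\leq\nu|B_1|\qquad\text{and}\qquad\int_{-2}^{-1}\!\!\int_{B_1}\chi(z)^q\dx\dt\leq1,
\]
then $z\leq1/2$ in $B_{1/2}\times[-1,0]$.
\end{lemma}

\begin{proof}
For $j\geq0$ let $k_j=(1-2^{-j})/2$, $r_j=1-k_j$, $U_j=B_{r_j}\times[-2r_j,0]$ and $A_j=|\{z>k_j\}\cap U_j|$. Take a cutoff $0\leq\phi\leq1$ that vanishes on the parabolic boundary of $U_j$, equals one on $U_{j+1}$, is independent of $t$ for $t\geq-1$, and satisfies $|D\phi|+|\partial_t\phi|\leq c\,2^j$. For $F(s)=(s-k_j)_+$ we have
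\[
\tfrac12(z-k_j)_+^p\leq\Phi(z)\leq\big(1+\chi(z)\big)\mathbf 1_{\{z>k_j\}}.
\]
By \eqref{energy} and H\"older's inequality, $f=(z-k_j)_+\phi$ satisfies
\[
\sup_t\int_{B_{r_j}}f^p\dx+\iint_{U_j}|Df|^p\dx\dt\leq c\,2^{pj}\big(A_j+A_j^{1-1/q}\big)\leq c\,2^{pj}A_j^{1-1/q}.
\]
Since $f\geq2^{-j-2}$ on $\{z>k_{j+1}\}\cap U_{j+1}$, inequality \eqref{sobolev} gives
\[
A_{j+1}\leq c^{j+1}A_j^{(1-1/q)(1+p/n)}=c^{j+1}A_j^{(n+p)/(n+1)}.
\]
The exponent exceeds one, so $A_j\to0$ if $\nu$ is small \cite[Chapter I, Lemma 4.1]{DiB93}.
\end{proof}

\subsection{Reduction at the initial boundary}
The latent heat enters Lemma \ref{DG} only through the lower half of the cylinder. Pointwise bounds therefore move forward in time regardless of $\chi$.

\begin{lemma}\label{forward}
Let $k\geq0$, $h>0$ and $0<t_1\leq\nu h^{2-p}r^p$. If $z\leq k+h$ is a subsolution in $B_r\times[0,t_1]$ and $z(\cdot,0)\leq k$, then $z\leq k+h/2$ in $B_{r/2}\times[0,t_1]$.
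\end{lemma}

\begin{proof}
After truncating and rescaling we have $k=0$, $h=r=1$ and $t_1\leq\nu$. Extend $z$ by zero to negative times and apply Lemma \ref{DG} in $B_1\times[t_1-2,t_1]$.
\end{proof}

\subsection{Reduction at the lateral boundary}\label{lateral.red}
Fix $K\geq2n$ and $\eta\in(0,1)$. In this paragraph constants depend only on $n,p,\Lambda,K,\eta$. For $0<\theta\leq1/(K+2)$ we consider the following situation:
\begin{equation}\label{setting}
\begin{gathered}
z\leq1\text{ is a subsolution in }B_{1/\theta}\times I,\\
|\{z(\cdot,t)=0\}\cap B_K|\geq\eta|B_K|\quad\text{for all }t\in I.
\end{gathered}
\end{equation}
Given $\sigma\in(0,1/p]$, we take $\phi=\phi_{1/\theta}$ and set
\begin{gather*}
F(s)=\big((1+\theta-s)^{1-p-p\sigma}-1\big)_+,\qquad E(t)=\int\Phi(z(\cdot,t))\phi^p\dx,\\
V=1+\theta-z,\qquad G=(V^{-\sigma}-1)_+ .
\end{gather*}
The function $E$ is continuous. Since $V\geq\theta$, we have $(1+G)^p\leq\theta^{-p\sigma}\leq1/\theta$.

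\begin{lemma}\label{key}
There are $\sigma_0\in(0,1/p]$ and $c$, independent of $\theta$ and $\chi$, such that \eqref{setting} implies, for every $\sigma\in(0,\sigma_0]$,
\begin{equation}\label{ODE}
E'(t)+\frac1{c\,\sigma^p}\int G^p\phi^p\dx\leq c
\end{equation}
in the sense of distributions in $I$.
\end{lemma}

\begin{proof}
Both $F(z)$ and $G$ vanish where $V\geq1$. Where $V<1$ we have $F(z)\leq V^{1-p-p\sigma}$ and $F'(z)\geq V^{-p-p\sigma}$, so that
\[
F'(z)|Dz|^p\geq\sigma^{-p}|DG|^p,\qquad\frac{F(z)^p}{F'(z)^{p-1}}\leq V^{-p\sigma}=(1+G)^p .
\]
As $G=0$ where $z=0$, Lemma \ref{poincare} applies on almost every time slice. Thus \eqref{energy} and \eqref{weight} give
\begin{align*}
E'+\frac1{c\,\sigma^p}\int G^p\phi^p\dx&\leq c\int_{B_{1/\theta}}(1+G)^p\big(\phi^p+e^{-p/\theta}\big)\dx\\
&\leq c\int G^p\phi^p\dx+c+c\,\theta^{-n-1}e^{-p/\theta}.
\end{align*}
The last term is bounded independently of $\theta$. For small $\sigma$ the remaining integral is absorbed on the left.
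\end{proof}

The first consequence is that the supremum drops when the latent heat is small.

\begin{lemma}\label{drop}
There is $\theta=\theta(n,p,\Lambda,K,\eta)\in(0,1/(K+2)]$ such that, if \eqref{setting} holds with $I=[-2\theta^{2-p},0]$ and
\begin{equation}\label{small}
\|\chi(z(\cdot,t))\|_{L^q(B_{1/\theta})}\leq\theta\qquad\text{for all }t\in I,
\end{equation}
then $z(\cdot,0)\leq1-\theta/2$ in $B_K$.
\end{lemma}

\begin{proof}
Let $\sigma\leq\sigma_0$ be small and let $\theta=2^{-1-1/\sigma}$. Then $G\geq1$ on $\{z>1-\theta\}$, and $\theta^{-\sigma}\leq4$. Hence
\[
\Phi(z)\leq\int_0^1F\,ds+F(1)\chi(z)\leq4^p\theta^{2-p}\Big(\log\frac1\theta+\frac{\chi(z)}\theta\Big).
\]
By \eqref{small} and H\"older's inequality, $E\leq c\,\theta^{2-p}/\sigma$ on $I$. Integrating \eqref{ODE} over $I$ and using \eqref{weight}, we find
\[
\big|\{z>1-\theta\}\cap(B_{K+1}\times I)\big|\leq c\,\sigma^{p-1}\theta^{2-p}.
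\]
Fix $\sigma$ so that $c\,\sigma^{p-1}\leq\nu|B_1|$ and $\theta\leq1/(K+2)$. For $x_0\in B_K$, rescale $(z-1+\theta)_+$ at $(x_0,0)$ with radius $1$ and height $\theta$. The last display and \eqref{small} become the two hypotheses of Lemma \ref{DG}, which gives $z(x_0,0)\leq1-\theta/2$.
\end{proof}

The second consequence is that a latent heat located near the supremum becomes small after a waiting time.

\begin{lemma}\label{freeze}
Let $\ell\geq1$ and $0<\theta\leq1/(K+2)$, and let \eqref{setting} hold with $I=[-\ell\theta^{-p},0]$. If $\chi\leq\ell$ and $\chi=0$ on $[0,1-\theta]$, then
\[
\int_{B_1}\chi(z(\cdot,0))\dx\leq c\,\ell\,\theta^{\sigma_0}.
\]
\end{lemma}

\begin{proof}
Take $\sigma=\sigma_0$ and put $S=\ell\theta^{1-p}$. We have $\Phi(z)\leq2\ell F(z)\leq2S(1+G)^p$. Therefore $E\leq cS/\theta$, and \eqref{ODE} implies $E'+E/(cS)\leq c$. Since $I$ has length $S/\theta$, Gronwall's lemma yields
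\[
E(0)\leq cS+cS\,\theta^{-1}e^{-1/(c\theta)}\leq c\,\ell\,\theta^{1-p}.
\]
On the other hand $\chi'=0$ below $1-\theta$, so that
\[
\Phi(z)\geq F(1-\theta)\chi(z)\geq c^{-1}\theta^{1-p-p\sigma_0}\chi(z).
\]
We conclude by \eqref{weight}.
\end{proof}

\subsection{Reduction in the interior}
Here \eqref{density} is replaced by the fact that an upper and a lower truncation of the solution are never positive at the same point.

\begin{lemma}\label{interior}
For each $\ell\geq1$ there is $\theta=\theta(n,p,\Lambda,\ell)\in(0,1/6]$ with the following property. Let $y,z\leq1$ be subsolutions in $P_{1/\theta}$ with $yz=0$. Suppose that $z$ has latent heat zero and that $y$ has latent heat at most $\ell$. Then one of $y,z$ is at most $1-\theta/4$ throughout $P_1$.
\end{lemma}

\begin{proof}
Fix $K_0\geq2n$ with $\nu K_0^p\geq6$. Let $K\geq K_0+2$ and $\eta\in(0,1)$ be chosen below, let $\theta$ be given by Lemma \ref{drop}, and put $S=2\theta^{2-p}$. Note that $2^{p-1}\leq S\leq\theta^{-p}/3$. It suffices to find a time $t_1\in[-3S,-S]$ at which one of $y,z$ is at most $1-\theta/2$ in $B_{K_0}$. Indeed, $3S\leq\nu(\theta/2)^{2-p}K_0^p$, so Lemma \ref{forward} then applies on $[t_1,0]$ with $k=1-\theta/2$, $h=\theta/2$ and $r=K_0$.

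If $|\{z(\cdot,t)=0\}\cap B_K|\geq\eta|B_K|$ for all $t\in[-3S,-2S]$, then $t_1=-2S$ will do, by Lemma \ref{drop}. Otherwise there is $t_*\in[-3S,-2S]$ such that
\[
|\{y(\cdot,t_*)>0\}\cap B_K|\leq\eta|B_K|.
\]
In this case we use \eqref{energy} for $y$, with $F(s)=s_+$ and $\phi=\phi_K$. Since $y^p\leq2\Phi(y)$, the function $E(t)=\int\Phi(y(\cdot,t))\phi_K^p\dx$ satisfies
\[
E'\leq cE+cK^ne^{-K},\qquad E(t_*)\leq c\,\ell\eta K^n,
\]
where now $c=c(n,p,\Lambda)$. Let $t_1=t_*+2^{p-1}$. Gronwall's lemma and \eqref{weight} give
\[
\big|\{y>1/2\}\cap(B_{K_0+1}\times[t_*,t_1])\big|\leq c(n,p,\Lambda)\,K^n\big(e^{-K}+\ell\eta\big).
\]
Choose first $K$ and then $\eta$ so that the right-hand side is at most $\min\{\nu|B_1|,(2\ell)^{-q}\}$. For $x_0\in B_{K_0}$, rescale $(y-1/2)_+$ at $(x_0,t_1)$ with radius $1$ and height $1/2$. The new latent heat is at most $2\ell$ and vanishes at zero, so Lemma \ref{DG} applies. It gives $y(x_0,t_1)\leq3/4\leq1-\theta/2$.
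\end{proof}

\section{The approximate continuity}

\subsection{Iteration at a lateral point}
In this paragraph constants depend only on the data. We assume that
\begin{equation}\label{setting2}
\begin{gathered}
z\leq1\text{ is a subsolution in }C_1\text{ with }\chi\leq1,\\
|\{z(\cdot,t)=0\}\cap B_r|\geq\delta|B_r|\quad\text{for all }r\in(0,1],\ t\in[-1,0],
\end{gathered}
\end{equation}
and we use Paragraph \ref{lateral.red} with $K=2n$ and $\eta=\delta$. The cylinders $C_r$ have length $r$ rather than $r^p$, which leaves room for all the waiting times.

\begin{lemma}\label{decay}
There is $\gamma_1\in(0,1)$ with the following property. If \eqref{setting2} holds and, for some $R\in(0,1]$ and $\kappa\geq0$,
\begin{equation}\label{kappa}
\int_{B_r}\chi(z(\cdot,t))\dx\leq\kappa|B_r|\qquad\text{for all }r\in(0,R],\ t\in[-R,0],
\end{equation}
then $z\leq c\,(r/R+\kappa)^{\gamma_1}$ in $C_r$ for all $r\in(0,R]$.
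\end{lemma}

\begin{proof}
Take $\theta\leq1/6$ from Lemma \ref{drop}, and set $r_j=\theta^jR$, $h_j=(1-\theta/2)^j$ and $h_*=\theta^{-1}(\kappa|B_{1/\theta}|)^{1/q}$. It suffices to prove that
\[
z\leq\max\{h_j,h_*\}\qquad\text{in }C_{r_j}\quad\text{for all }j\geq0 .
\]
This is clear for $j=0$. Assume it for some $j$. We may suppose that $h_j\geq h_*$, since otherwise it holds for $j+1$ as well. Given $t\in[-r_{j+1},0]$, rescale $z$ at $(0,t)$ with radius $r_{j+1}$ and height $h_j$. In the original variables, the cylinder of Lemma \ref{drop} has radius $r_j$ and length
\[
2(\theta h_j)^{2-p}r_{j+1}^p\leq2r_{j+1},
\]
because $r_{j+1}\leq\theta h_j\leq1$. It thus lies in $C_{r_j}$. Condition \eqref{small} follows from \eqref{kappa}, $\chi^q\leq\chi$ and $h_j\geq h_*$. Lemma \ref{drop} now gives $z(\cdot,t)\leq h_{j+1}$ in $B_{r_{j+1}}$.
\end{proof}

We can now carry out the three steps announced in the Introduction.

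\begin{proposition}\label{cross}
There is $\gamma_0\in(0,1)$ such that \eqref{setting2} and \eqref{jump} imply
\[
z\leq c\,(r+\eps)^{\gamma_0}\quad\text{in }C_r\qquad\text{for all }r\in(0,1].
\]
\end{proposition}

\begin{proof}
Let $0<s\leq s_0:=1/(6n+6)$, and suppose that $\eps\leq s^2$.

\smallskip
\noindent\emph{Step 1. Above the jump.} The subsolution $(z-b)_+$ has latent heat zero. By Lemma \ref{decay} with $R=1$ and $\kappa=0$, it is at most $c\,r^{\gamma_1}$ in $C_r$. Hence, for some $N\geq1$ depending only on the data,
\[
z\leq h:=\min\{1,b+s^2\}\qquad\text{in }C_{s^N}.
\]
If $h\leq s$, then \eqref{goal} below already holds. So assume that $h>s$.

\smallskip
\noindent\emph{Step 2. The latent heat is small.} Let $R=s^{N+2}$, $r\in(0,R]$ and $t\in[-R,0]$. Rescale $z$ at $(0,t)$ with radius $r$ and height $h$. The new latent heat is at most $\ell:=1/h$. It vanishes on $[0,1-\theta]$ for $\theta:=3s$, because
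\[
b-2\eps\geq h-3s^2\geq(1-3s)h .
\]
In the original variables, the cylinder of Lemma \ref{freeze} has radius $r/\theta\leq s^{N+1}$ and length $h^{1-p}\theta^{-p}r^p\leq s^{1-2p}R^p\leq s^{N+1}$. It thus lies in $C_{s^N}$, and the lemma applies. The factor $1/h$ appears on both sides of its conclusion, and we obtain \eqref{kappa} with $\kappa=c\,s^{\sigma_0}$.

\smallskip
\noindent\emph{Step 3. Across the jump.} Lemma \ref{decay}, applied to $z$ with these $R$ and $\kappa$, gives
\begin{equation}\label{goal}
z\leq c\,s^{\sigma_0\gamma_1}\qquad\text{in }C_{s^{N+3}}.
\end{equation}
Given $r\in(0,1]$, take $s=(r+\eps)^{1/(N+3)}$ and $\gamma_0=\sigma_0\gamma_1/(N+3)$. If $s\leq s_0$, then $\eps\leq s^2$ and \eqref{goal} proves the claim. If $s>s_0$, the claim follows from $z\leq1$.
\end{proof}

\subsection{Uniform estimates}
We now return to $\eps$-solutions.

\begin{proposition}\label{bdry}
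Let $w$ be an $\eps$-solution, let $(x_0,t_0)\in\partial_p\Omega_T$, $R\in(0,r_\Omega]$ and $h\geq1$, and suppose that $\osc_{Q_R^h\cap\Omega_T}w\leq h$. Let $m^-$ and $m^+$ be the minimum and the maximum of $w$ on $\overline{Q_R}\cap\partial_p\Omega_T$. Then, for $r\in(0,R]$,
\[
m^--c\,h\Big(\frac rR+\eps\Big)^{\gamma_0}\leq w\leq m^++c\,h\Big(\frac rR+\eps\Big)^{\gamma_0}\qquad\text{in }Q_r^h\cap\Omega_T,
\]
where $c$ depends only on the data.
\end{proposition}

\begin{proof}
We prove the upper bound; the lower one is symmetric. For $k>m^+$, let $z=(w-k)_+$ be extended by zero as in Lemma \ref{trunc}. Then $z\leq h$ in $Q_R^h$, since $k>w(x_0,t_0)$. In particular, we may assume that $r\leq R/2$. Fix $(x,t)\in Q_r^h\cap\Omega_T$.

\smallskip
\noindent\emph{Case 1. Lateral boundary.} If $x_0\in\partial\Omega$, rescale $z$ at $(x_0,t)$ with radius $R/2$ and height $h$. Then $C_1$ corresponds to a subset of $Q_R^h$. By \eqref{density} and $h\geq1$, the rescaled function satisfies \eqref{setting2} and \eqref{jump}, with $b/h$ in place of $b$. Proposition \ref{cross} gives $z(x,t)\leq c\,h(r/R+\eps)^{\gamma_0}$.

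\smallskip
\noindent\emph{Case 2. Initial boundary.} If $t_0=0$, rescale $z$ at $(x_0,0)$ with radius $R$ and height $h$. The point $(x,t)$ becomes $(\bar x,\bar t)$, with $|\bar x|<r/R$ and $0<\bar t\leq(r/R)^2$. Apply Lemma \ref{forward} repeatedly, with $k=0$ and with radius and height both equal to $1,\frac12,\frac14,\dots$ It shows that the rescaled function is at most $2^{-j}$ in $B_{2^{-j}}\times[0,\bar t\,]$ whenever $r/R\leq\sqrt\nu\,2^{-j}$. Hence $z(x,t)\leq c\,h\,r/R$.

\smallskip
In both cases we conclude by letting $k\downarrow m^+$.
\end{proof}

\begin{proposition}\label{int}
For all $\lambda\in(0,1]$ and $h>0$ there is $\tau=\tau(n,p,\Lambda,\lambda,h)\in(0,1)$ with the following property. If $w$ is an $\eps$-solution with $\eps\leq\lambda$ and $\osc_{\Omega_T}w\leq h$, and if $(x_0,t_0)+\overline{P_R}\subset\Omega_T$, then the oscillation of $w$ in $(x_0,t_0)+P_{\tau R}$ is at most $4\lambda$.
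\end{proposition}

\begin{proof}
We omit the vertex $(x_0,t_0)$ and take $\theta$ from Lemma \ref{interior} with $\ell=1/\lambda$. Let $r\leq R$, let $\mu^-$ and $\mu^+$ be the infimum and the supremum of $w$ in $P_r$, and suppose that $\mu^+-\mu^-\geq4\lambda$. Then $\mu^+-\lambda\geq a+\eps$ or $\mu^-+\lambda\leq a-\eps$. By Lemma \ref{trunc}, one of the subsolutions
\[
(w-\mu^++\lambda)_+,\qquad(\mu^-+\lambda-w)_+
\]
has latent heat zero. Their product vanishes. Rescale both at $(x_0,t_0)$ with radius $\lambda\theta r$ and height $\lambda$. Then $P_{1/\theta}$ corresponds to a subset of $P_r$, and $P_1$ to a superset of $P_{\lambda\theta r}$. Lemma \ref{interior} gives
\[
\osc_{P_{\lambda\theta r}}w\leq\osc_{P_r}w-\frac{\lambda\theta}4 .
\]
It is therefore enough to take $\tau=(\lambda\theta)^j$ with an integer $j\geq4h/(\lambda\theta)$.
\end{proof}

\section{The convergence proof}

\subsection{The Ascoli-Arzel\`a argument}
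Choose $\eps_i\to0$ and smooth functions that converge to $\beta(g)$ uniformly on $\partial_p\Omega_T$. Let $w_i$ be $\eps_i$-solutions with these boundary values, as provided by Paragraph \ref{approx}. By the maximum principle, they are uniformly bounded.

Let $\lambda\in(0,1]$. Every point $(x_0,t_0)\in\overline{\Omega_T}$ has a relative neighborhood in which $\osc w_i\leq4\lambda$ for all large $i$. On $\partial_p\Omega_T$ this follows from Proposition \ref{bdry}, choosing first $R$ and then $r$. In $\Omega_T$ it follows from Proposition \ref{int}, used with a small $R$ and the vertex $(x_0,\min\{T,t_0+(\tau R)^p/2\})$. The finitely many remaining $w_i$ are continuous, so the sequence is equicontinuous. Along a subsequence,
\[
w_i\to w\quad\text{uniformly in }\overline{\Omega_T}.
\]
The function $u:=\beta^{-1}(w)$ belongs to $C(\overline{\Omega_T})$ and equals $g$ on $\partial_p\Omega_T$.

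Next, apply \eqref{energy} in cylinders $\overline B\times[t_1,T]\subset\Omega_T$, with $F(s)=s_+$ and $z=w_i-k$, where $k<\inf_i\min w_i$. It shows that $Dw_i$ is bounded in $L^p$ on compact subsets of $\Omega_T$. After passing to a further subsequence, we have on such sets
\[
Dw_i\rightharpoonup Dw\quad\text{in }L^p,\qquad\cF_i:=\bA(x,t,w_i,Dw_i)\rightharpoonup\cF\quad\text{in }L^{p'}.
\]
The next two paragraphs show that
\begin{equation}\label{flux}
\cF=\bA(x,t,w,Dw)=\A(x,t,u,Du)\qquad\text{a.e. in }\Omega_T .
\end{equation}

\subsection{Convergence away from the jump}
Let $U$ be an open cylinder compactly contained in $\{w\neq a\}\cap(\Omega\times(0,T))$, and let $0\leq\phi\in C_c^\infty(U)$. For large $i$ the function $H_{\eps_i}(w_i)$ is constant in $U$. Thus $\partial_tw_i=\dv\cF_i$ in $U$ and, in the limit, $\partial_tw=\dv\cF$. Testing the difference with $(w_i-w)\phi$, we find
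\begin{multline*}
\iint\langle\cF_i-\cF,Dw_i-Dw\rangle\phi\dx\dt\\
=\iint\Big[\tfrac12(w_i-w)^2\partial_t\phi-(w_i-w)\langle\cF_i-\cF,D\phi\rangle\Big]\dx\dt\longrightarrow0 .
\end{multline*}
Hence $\iint\langle\cF_i,Dw_i\rangle\phi\to\iint\langle\cF,Dw\rangle\phi$. For $\xi\in L^p(U;\R^n)$, dominated convergence gives $\bA(x,t,w_i,\xi)\to\bA(x,t,w,\xi)$ in $L^{p'}(U)$. By monotonicity,
\[
\iint\langle\cF-\bA(x,t,w,\xi),Dw-\xi\rangle\phi=\lim_{i\to\infty}\iint\langle\cF_i-\bA(x,t,w_i,\xi),Dw_i-\xi\rangle\phi\geq0 .
\]
Take $\xi=Dw-s\zeta$ with an arbitrary $\zeta\in L^p(U;\R^n)$, divide by $s>0$ and let $s\to0$. This proves \eqref{flux} in $U$, and so in $\{w\neq a\}$.

\subsection{Convergence at the jump}
Let $s>0$ and $0\leq\phi\in C_c^\infty(\Omega\times(0,T))$. Testing \eqref{reg} with $\max\{-s,\min\{w_i-a,s\}\}\phi$, we obtain
\[
\Lambda^{-p}\iint_{\{|w_i-a|<s\}}|Dw_i|^p\phi\leq s\iint\Big[|\cF_i||D\phi|+\big(|w_i-a|+1\big)|\partial_t\phi|\Big]\leq c\,s,
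\]
with $c$ independent of $i$ and $s$. For large $i$ the set $\{|w_i-a|<s\}$ contains $\{w=a\}$. Since $s$ is arbitrary, $\iint_{\{w=a\}}|Dw_i|^p\phi\to0$. By the growth bound in \eqref{structure}, both $Dw$ and $\cF$ then vanish a.e. in $\{w=a\}$, and \eqref{flux} holds there too.

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{main}]
The functions $v_i=w_i+H_{\eps_i}(w_i)$ are uniformly bounded. By \eqref{reg} and the bound on $\cF_i$, for each $\psi\in C_c^\infty(\Omega)$ the maps $t\mapsto\int v_i(\cdot,t)\psi\dx$ are equicontinuous on compact subsets of $(0,T]$. A diagonal argument gives a subsequence such that $v_i(\cdot,t)\rightharpoonup v(\cdot,t)$ weakly in $L^2(\Omega)$ for every $t\in(0,T]$. We have $0\leq v-w\leq1$, and $H_{\eps_i}(w_i)\to H_a(w)$ pointwise where $w\neq a$. Thus $v\in w+H_a(w)$.

Finally, \eqref{reg} shows that \eqref{weak} holds with $v_i$ and $\cF_i$ in place of $v$ and $\A(x,t,u,Du)$, for all $0<t_1<t_2\leq T$ and all test functions in Definition \ref{deff}. Each term passes to the limit by weak convergence, and \eqref{flux} completes the proof.
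\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
Let $w_i$ be $\eps_i$-solutions converging uniformly to $\beta(u)$, with $\eps_i\to0$. We may assume that $2\Lambda r\leq R$, since otherwise \eqref{holder.est} follows from the hypothesis. With $h=2\Lambda\varrho$ we have $Q_R^h\subset Q_R^\varrho$ and $Q_r^\varrho\subset Q_{2\Lambda r}^h$. In particular $\osc_{Q_R^h\cap\Omega_T}w_i\leq h$ for large $i$. Use Proposition \ref{bdry} with radius $2\Lambda r$, let $i\to\infty$, and apply the increasing Lipschitz map $\beta^{-1}$. We find that in $Q_r^\varrho\cap\Omega_T$
\[
\min_{\overline{Q_R}\cap\partial_p\Omega_T}g-c\,\varrho\Big(\frac rR\Big)^{\gamma_0}\leq u\leq\max_{\overline{Q_R}\cap\partial_p\Omega_T}g+c\,\varrho\Big(\frac rR\Big)^{\gamma_0},
\]
which gives \eqref{holder.est}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{loglog}]
Put $s=r/R_0$, $R=s^{1-\gamma}R_0$ and $\varrho=\max\{1,\omega_0\}$. Then $Q_r\subset Q_{\varrho r}^\varrho$ and $Q_R^\varrho\subset Q_{R_0}^{\omega_0}$. Moreover,
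\[
s^{\gamma\gamma_0}\leq\frac c{\log\log(e^e/s)}\leq c\,\omega(r).
\]
If $\varrho s^\gamma\leq1$, that is, if $\varrho r\leq R$, then Theorem \ref{holder}, the concavity of $\omega_g$ and \eqref{ass.ug} give
\[
\osc_{Q_r\cap\Omega_T}u\leq c\,\varrho^2s^{\gamma\gamma_0}+\max\{1,R_0\}\,\omega_g(s^{1-\gamma})\leq c\,\omega(r).
\]
If $\varrho s^\gamma>1$, then $\omega(r)\geq1/(c\varrho)$, and we only need a bound for the oscillation. For $r\leq\omega_0^{(2-p)/p}R_0$ we have $Q_r\subset Q_{R_0}^{\omega_0}$, so $\omega_0$ is such a bound. For the remaining radii, the maximum principle gives $\osc_{\Omega_T}u\leq\omega_g(d)\leq d\,\omega_g(1)\leq dM$, where $d=1+\diam\Omega+T^{1/p}$.
\end{proof}

\end{document}
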